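\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Tc}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}

\title[Counterexamples to Beurling's conjecture]{The Structure of Counterexamples to Beurling's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N80; Secondary 11N05, 11M41}
\keywords{Beurling generalized primes, Beurling's conjecture, rigidity, Riesz products, primes in short intervals}

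\begin{document}
\begin{abstract}
Pavlenkov disproved a conjecture of Beurling by constructing a nonclassical generalized prime system with $N(x)=x+O((\log x)^\beta)$, $\beta=0.9928\ldots$, whose prime-counting function is $\pi(x)+O(1)$. We determine the form of all such systems. If $N(x)=Ax+O((\log x)^\beta)$ for some $\beta<1$, and there are at least $\pi(x)-O(1)$ generalized primes up to $x$, then the system is obtained by deleting a finite set $S$ of ordinary primes and replacing each remaining prime $p$ by a root $p^{1/m_p}$. For a nonclassical system of density one, $S$ is nonempty and $m_p>1$ infinitely often. Conversely, every nonempty finite set $S$ occurs, and by the recently proved Riemann hypothesis it occurs with $\beta=0.8406\ldots$. Finally, under the same one-sided condition on the primes, Beurling's conjecture becomes true when the error term is $O(\exp(\frac1{20}\sqrt{\log\log x}))$.
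\end{abstract}
\maketitle

\section{Introduction}

A system of Beurling generalized primes is an unbounded sequence $\Pc=\{q_1,q_2,\ldots\}$ of real numbers with $1<q_1<q_2<\cdots$. Its generalized integers are the finite formal products of elements of $\Pc$. We write $N_\Pc(x)$ for the number of formal products of value at most $x$, and $\pi_\Pc(x)$ for the number of $q\in\Pc$ with $q\le x$. For the set $\Pp$ of ordinary primes these functions are $\lfloor x\rfloor$ and $\pi(x)$. Erd\H{o}s \cite[p.~103]{Erdos} attributes the following statement to Beurling.

\begin{conjecture}[Beurling]
If $N_\Pc(x)=x+o(\log x)$ as $x\to\infty$, then $\Pc=\Pp$.
\end{conjecture}

Olofsson \cite[Theorem~1.3]{Olofsson} found, for every $c>0$, a system $\Pc\ne\Pp$ with $|N_\Pc(x)-\lfloor x\rfloor|<c\log x$. Pavlenkov disproved the conjecture, first under Cram\'er's conjecture \cite{Pav1} and then unconditionally \cite[Theorem~1.1]{Pav2}. He deleted the primes $2,3,5$ and took the square roots of a sparse sequence of other primes. The resulting system satisfies
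\begin{equation}\label{eq:error}
  N_\Pc(x)=Ax+O\big((\log x)^\beta\big),\qquad x\to\infty,
\end{equation}
with $A=1$ and $\beta=\log2/\log(201/100)=0.9928\ldots$. His theorem also states that distinct formal products have distinct values, and that $\pi_\Pc(x)-\pi(x)$ has lower limit $-3$ and upper limit $-2$. In particular,
\begin{equation}\label{eq:onesided}
  \liminf_{x\to\infty}\big(\pi_\Pc(x)-\pi(x)\big)>-\infty.
\end{equation}

We strengthen this existence theorem to a structure theorem. Under \eqref{eq:onesided}, deleting primes and extracting roots is the only way to obtain \eqref{eq:error} with $\beta<1$.

\begin{theorem}\label{thm:main}
\textup{(a)} Let $\Pc$ satisfy \eqref{eq:onesided}, and \eqref{eq:error} with some $A>0$ and $0<\beta<1$. Then there are a finite set $S\subset\Pp$ and positive integers $m_p$ such that
\begin{equation}\label{eq:system}
  \Pc=\{p^{1/m_p}:p\in\Pp\setminus S\}.
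\end{equation}
All but $O(\log\log x)$ elements of $\Pc$ up to $x$ are ordinary primes, and distinct formal products have distinct values. If $A=1$ and $\Pc\ne\Pp$, then $S$ is nonempty, $m_p>1$ for infinitely many $p$, and $\pi_\Pc(x)-\pi(x)$ is not eventually constant.

\textup{(b)} Conversely, for every nonempty finite set $S\subset\Pp$ there is a system \eqref{eq:system} with all $m_p\in\{1,2\}$ which satisfies \eqref{eq:error} with $A=1$ and
\[
  \beta=\beta_0:=\frac{\log2}{\log\big((5+\sqrt{17})/4\big)}=0.84067\ldots,
\]
and for which $\pi_\Pc(x)-\pi(x)$ has lower limit $-|S|$ and upper limit $1-|S|$.
\end{theorem}

Part (a) is the principal result. Condition \eqref{eq:onesided} says only that $q_n$ is at most the $(n+k)$th ordinary prime for some fixed $k$. It does not presuppose that $\Pc$ contains an ordinary prime, or even an algebraic number, and no separation of the generalized integers is assumed. In this respect (a) differs from the classification of Lagarias \cite{Lagarias}, which concerns systems of rational integers with the Delone property.

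The structure theorem also limits how far the error term in Pavlenkov's theorem can be reduced.

\begin{theorem}\label{thm:lower}
If $\Pc$ satisfies \eqref{eq:onesided} and
\[
  N_\Pc(x)=x+O\Big(\exp\Big(\tfrac1{20}\sqrt{\log\log x}\Big)\Big),\qquad x\to\infty,
\]
then $\Pc=\Pp$.
\end{theorem}

Part (b) uses the Riemann hypothesis. Its proof, obtained by Alp\"oge with Claude and verified in Lean, was announced in November 2026; see \cite{Banks}. Without this input, \cite[Proposition~4.3]{Pav2} gives (b) with Pavlenkov's exponent in place of $\beta_0$. Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:lower} do not use the Riemann hypothesis.

We do not determine the optimal error term. In particular, the revised conjecture of \cite[Section~5]{Pav2}, that $N_\Pc(x)=x+o((\log x)^{\log2/\log3})$ forces $\Pc=\Pp$, remains open. Under \eqref{eq:onesided}, Theorem~\ref{thm:main} reduces it to the systems \eqref{eq:system}. We have not been able to remove \eqref{eq:onesided}, or to weaken \eqref{eq:error} to $o(\log x)$ in (a). For the error term $O(\log x)$ we obtain \eqref{eq:system} up to finitely many additional primes.

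In Section~2 we prove a mean value inequality for the zeta function of $\Pc$. In Section~3 we deduce that $\Pc$ contains a root of all but finitely many ordinary primes. The additional primes are eliminated in Section~4. Section~5 contains the construction and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~6.

\section{A mean value inequality}

In Sections~2 and~3 we assume \eqref{eq:onesided} and
\[
  E(x):=N_\Pc(x)-Ax\ll W(\log x),\qquad x\to\infty.
\]
Here $A>0$, the function $W\ge1$ is nondecreasing, and $W(\ell)/\ell$ is nonincreasing for $\ell\ge3$. Thus $W(\ell)\ll\ell$. Implied constants may depend on $\Pc$ and $W$.

The zeta function $\zeta_\Pc(s)=\prod_{q\in\Pc}(1-q^{-s})^{-1}$ is continued to $\Re s>0$ by
\begin{equation}\label{eq:zeta}
  \zeta_\Pc(s)=\frac{As}{s-1}+s\int_1^\infty E(y)y^{-s-1}\,dy.
\end{equation}
Hence $F=\zeta_\Pc/\zeta$ is holomorphic at every positive real point, and $F(1)=A$. Put
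\[
  \Pi_\Pc(y)=\sum_{j\ge1}\frac{\pi_\Pc(y^{1/j})}j,\qquad \Pi=\Pi_\Pp,\qquad D=\Pi_\Pc-\Pi.
\]

\begin{lemma}\label{lem:log}
For $\Re s>0$ we have
\begin{equation}\label{eq:log}
  \log F(s)=s\int_1^\infty D(y)y^{-s-1}\,dy,
\end{equation}
and the integral converges absolutely. For $0<\sigma\le1/3$,
\begin{equation}\label{eq:Fbounds}
  0<F(\sigma)\ll W(1/\sigma),\qquad \log F(\sigma+it)\ll(1+|t|)\sigma^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:log} holds for $\Re s>1$. By \eqref{eq:onesided} there is $C>0$ with $D(y)+C\log y\ge0$ for all $y\ge1$. Let $\sigma_c$ be the abscissa of convergence of
\[
  \Psi(s)=\int_1^\infty(D(y)+C\log y)y^{-s-1}\,dy,
\]
and suppose that $\sigma_c>0$. For $\Re s>\sigma_c$ we have $F(s)=\exp(s\Psi(s)-C/s)$, so $F(\sigma_c)\ge e^{-C/\sigma_c}>0$. Then $\Psi$ continues holomorphically to $\sigma_c$, contrary to Landau's theorem on integrals of nonnegative functions. This proves \eqref{eq:log}.

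The bound for $F(\sigma)$ follows from \eqref{eq:zeta}. It gives
\[
  \sigma\int_1^\infty|D(y)|y^{-\sigma-1}\,dy\le\log F(\sigma)+\frac{2C}\sigma\ll\frac1\sigma,
\]
and hence the second bound in \eqref{eq:Fbounds}.
\end{proof}

Fix a smooth even function $w$ supported in $[-1,1]$, with $0\le w\le w(0)=1$ and with nonnegative Fourier transform. Then $w(v)=\int K(t)e^{ivt}\,dt$ for a rapidly decreasing probability density $K$. For $T>0$ put
\[
  \langle g\rangle=\frac1T\int_{-\infty}^\infty g(t)K(t/T)\,dt,
  \qquad\text{so that}\qquad \langle e^{ivt}\rangle=w(Tv).
\]
We also put
\[
  d\nu(u)=d\Pi_\Pc(u)-(1-1/u)\,d\Pi(u).
\]
The next lemma rests on a mean square estimate for $\zeta_\Pc$. Such estimates are a standard tool in the subject; see \cite{Hilberdink}.

\begin{lemma}\label{lem:mean}
Let $c_0>0$ be a sufficiently small absolute constant, let $\ell$ be large, and put $\sigma=c_0/\ell$. There is $T\in[e^\ell,e^{2\ell}]$ such that every finite sum $\Phi(t)=\sum_\lambda b_\lambda e^{i\lambda t}$ with real frequencies, $0\le\Phi\le e^\ell$ and $\langle\Phi\rangle=1$ satisfies
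\begin{equation}\label{eq:mean}
  2\Re\sum_\lambda b_\lambda\int w\big(T(\lambda-\log u)\big)u^{-\sigma}\,d\nu(u)
  \le\langle\Phi\log\Phi\rangle+2\log W(\ell)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $s=\sigma+it$ and $Z(t)=F(s)\zeta(1+s)$. By \eqref{eq:log}, Fubini's theorem and integration by parts, the left-hand side of \eqref{eq:mean} equals $\langle\Phi\log|Z|^2\rangle$. By \eqref{eq:Fbounds} and the decay of $K$, the range $|t|>e^{4\ell}$ contributes $O(1)$ to this average. Let $\mathbf 1$ be the indicator of $|t|\le e^{4\ell}$.

For $1\le|t|\le e^{4\ell}$, the bound $\zeta'/\zeta\ll\ell$ in the classical zero-free region \cite[Theorem~6.7]{MV} and the functional equation give
\[
  |\zeta(1+\sigma+it)|\ll|\zeta(1-\sigma+it)|\ll|t|^{-1/2}|\zeta(s)|.
\]
Thus $|Z(t)|^2\ll|\zeta_\Pc(s)|^2/|t|$ in this range. For $|t|\le1$ we have $Z(t)\ll\ell^3$. Since $\int_0^\infty K(t/T)T^{-2}\,dT\ll1/|t|$, Plancherel's theorem applied to \eqref{eq:zeta} yields
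\[
  \int_{e^\ell}^{e^{2\ell}}\langle\mathbf 1|Z|^2\rangle\frac{dT}T
  \ll1+\int_{|t|\ge1}\frac{|\zeta_\Pc(s)|^2}{t^2}\,dt
  \ll1+\int_1^\infty\frac{E(y)^2}{y^{1+2\sigma}}\,dy\ll\ell W(\ell)^2.
\]
We can therefore choose $T\in[e^\ell,e^{2\ell}]$ with $\langle\mathbf 1|Z|^2\rangle\ll W(\ell)^2$. From $\log x\le x$ we obtain
\[
  \Phi\log|Z|^2\le\Phi\log\Phi+2\Phi\log W(\ell)+|Z|^2/W(\ell)^2.
\]
Multiply by $\mathbf 1$ and average. Since $\Phi\log\Phi\ge-1$ in the remaining range, \eqref{eq:mean} follows.
\end{proof}

\section{Roots of the ordinary primes}

Let $\ell$ be large, let $\sigma$ and $T$ be as in Lemma~\ref{lem:mean}, and put $L=\ell^{1/20}$. We repeatedly use the fact that
\begin{equation}\label{eq:integers}
  |\log n-\log n'|\ge e^{-\ell/4}
  \quad\text{for distinct positive integers }n,n'\le e^{\ell/4}.
\end{equation}
For a finitely supported integer vector $a=(a_q)_{q\in\Pc}$ put $\lambda(a)=\sum a_q\log q$. We call $a\ne0$ a \emph{relation} if
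\[
  |\lambda(a)|\le e^{-\ell/2},\qquad \sum|a_q|\log q\le\ell^{1/4}.
\]

\begin{lemma}\label{lem:relations}
Any two relations are proportional.
\end{lemma}

\begin{proof}
Suppose that $a,a'$ are linearly independent relations, and put $I=\lfloor\ell^{2/3}\rfloor$. The vectors with coordinates
\[
  I|a_q|+I|a'_q|+ja_q+j'a'_q,\qquad 1\le j,j'\le I,
\]
are nonnegative and distinct. They define $I^2$ formal products, whose values are at most $\exp(4\ell^{11/12})$ and whose logarithms differ by at most $2Ie^{-\ell/2}$. These values lie in an interval of length one. Such an interval contains only $O(\ell)$ generalized integers, because $E(x)\ll\log x$. This is a contradiction.
\end{proof}

For $q\in\Pc$ let $m(q)$ be the least positive integer $m$ such that
\begin{equation}\label{eq:mq}
  |m\log q-l\log p|\le1/T\quad\text{for some }p\in\Pp\text{ and }l\in\{1,2\},
\end{equation}
with $m(q)=\infty$ if there is none. This number depends on $\ell$. For an integer $J\ge2$ put
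\[
  \Delta_J(\theta)=\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)e^{ij\theta},\qquad
  h(J)=\sum_{j=1}^{J-1}\frac1j\Big(1-\frac jJ\Big)=\sum_{j=2}^J\frac1j.
\]
The Fej\'er kernel satisfies $0\le\Delta_J\le J$, and termwise comparison gives
\begin{equation}\label{eq:h}
  h(J)\ge\log\frac{J+1}2,\qquad h(J)\ge\frac{\log J}{2\log2}\ge0.72\log J.
\end{equation}

\begin{lemma}\label{lem:box}
Let $\Bc\subset\Pc$ be a finite set on which no relation is supported. For $q\in\Bc$ let $J_q$ be an integer with $2\le J_q\le m(q)$ and $J_q\log q\le2L$. Then
\[
  \Sigma:=\sum_{q\in\Bc}\log J_q\ll\log\ell.
\]
\end{lemma}

\begin{proof}
We may assume that $1\le|\Bc|\le(\log\ell)^2$, since the assertion for such sets rules out a subset of $\lfloor(\log\ell)^2\rfloor$ elements. Note that $J_q\ll L$. Put $\varepsilon=1/80$ and
\[
  \phi_q(t)=1-\varepsilon+\varepsilon\Delta_{J_q}(t\log q),\qquad
  \Phi=\prod_{q\in\Bc}\phi_q=\sum_ab(a)e^{i\lambda(a)t}.
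\]
Here $a\in\Z^\Bc$ runs over the box $|a_q|<J_q$, and
\[
  0\le b(a)=\varepsilon^{|\supp a|}\prod_q\Big(1-\frac{|a_q|}{J_q}\Big)
  \le\varepsilon^{|\supp a|}e^{-\|a\|},\qquad \|a\|:=\sum_q\frac{|a_q|}{J_q}.
\]
Since $\Bc$ supports no relation, $\Phi$ and all its subproducts have average one. Also $0\le\Phi\le\prod J_q\le e^\ell$, so Lemma~\ref{lem:mean} applies.

Fix $q$ and put $\Phi'=\Phi/\phi_q$. Then $\langle\Phi'\log\phi_q\rangle\le\langle\Phi'(\phi_q-1)\rangle=0$ and $\langle\Phi'\Delta_{J_q}(t\log q)\rangle=1$. Moreover, $\log\phi_q\le\log(1+\varepsilon J_q)\le h(J_q)$ by \eqref{eq:h}. Hence $\langle\Phi\log\phi_q\rangle\le\varepsilon h(J_q)$, and
\begin{equation}\label{eq:entropy}
  \langle\Phi\log\Phi\rangle\le\varepsilon\sum_qh(J_q).
\end{equation}

All contributions of $\Pi_\Pc$ to the sum in \eqref{eq:mean} are nonnegative. Those of the powers $q^j$ with $q\in\Bc$ and $j<J_q$ total at least $0.99\varepsilon\sum h(J_q)$, since $\sigma L\to0$. It remains to bound the negative contribution of the ordinary primes.

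Call $p\in\Pp$ \emph{active} if $|l\log p-\lambda(a)|\le1/T$ for some $l\ge1$ and some $a$ in the box. Then $l\log p\le L^{1.1}$. If $(l,a)$ and $(l',a')$ are two such pairs for the same $p$, then $l'a-la'=0$, as otherwise this vector would be a relation. So all pairs for $p$ are positive integer multiples of a primitive pair $(l_p,a^{(p)})$, which itself satisfies the defining conditions.

For any set of at most $L$ active primes, the sums
\begin{equation}\label{eq:sums}
  \sum_pj_pa^{(p)},\qquad j_p\in\Z,\quad 0\le j_p\le L^2,
\end{equation}
are distinct. Indeed, equal sums give integers $\prod p^{j_pl_p}\le\exp(L^5)$ whose logarithms differ by at most $2L^3/T$, and \eqref{eq:integers} applies. With $j_p\in\{0,1\}$ the sums take at most $\exp(O((\log\ell)^3))$ values. Hence there are fewer than $\lfloor L\rfloor$ active primes, and \eqref{eq:sums} may be used for all of them at once.

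Suppose first that $\supp a^{(p)}=\{q\}$. Then $l_p\ge3$, because $J_q\le m(q)$. The contribution of $p$ is therefore at most $\varepsilon h(J_q)/3$ in absolute value. Since the sums \eqref{eq:sums} are distinct, each $q$ occurs in this way for at most one $p$.

The other active primes have $|\supp a^{(p)}|\ge2$. Their total contribution has absolute value at most
\[
  \varepsilon^2\sum_p\sum_{j\ge1}\frac{e^{-j\|a^{(p)}\|}}j
  =\varepsilon^2\log\prod_p\sum_{j\ge0}e^{-j\|a^{(p)}\|}.
\]
As $\|a^{(p)}\|\gg1/L$, truncating every series at $j\le L^2$ changes the product by a factor less than $2$. By the triangle inequality and the distinctness of the sums \eqref{eq:sums}, the truncated product is at most
\[
  \sum_{a\in\Z^\Bc}e^{-\|a\|}\le\prod_q(1+2J_q)\le e^{3\Sigma}.
\]
These primes thus contribute at most $4\varepsilon^2\Sigma$ in absolute value.

Inserting these bounds and \eqref{eq:entropy} into \eqref{eq:mean}, we find
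\[
  \big(1.98-\tfrac23-1\big)\varepsilon\sum_qh(J_q)-8\varepsilon^2\Sigma\le2\log W(\ell)+O(1).
\]
By \eqref{eq:h} the left-hand side is at least $(\varepsilon/5-8\varepsilon^2)\Sigma=\Sigma/800$.
\end{proof}

Let $S$ be the set of ordinary primes $p$ for which $\Pc$ contains no number $p^{1/m}$ with $m\in\N$. For each prime $p\notin S$ choose one root $p^{1/m_p}\in\Pc$, and let $\Qc$ be the set of the remaining elements of $\Pc$. Enumerate the chosen roots with $m_p>1$ as $g_1<g_2<\cdots$, and write $g_j=p_j^{1/m_j}$.

\begin{proposition}\label{prop:finite}
The sets $S$ and $\Qc$ are finite, and $|\Qc|\le|S|$ if $W(\ell)=o(\ell)$. There is $B\ge1$ such that, for all large $V$,
\begin{equation}\label{eq:sparse}
  \prod_{g_j\le e^V}\min\big\{m_j,\lfloor2V/\log g_j\rfloor\big\}\le V^B.
\end{equation}
In particular, $\#\{j:g_j\le e^V\}\ll\log V$.
\end{proposition}

\begin{proof}
Fix $r$ ordinary primes $p$ such that neither $p$ nor $p^2$ is an integral power of an element of $\Pc$. We first show that $r$ is bounded. For large $\ell$ none of these primes occurs in \eqref{eq:mq}, since only finitely many powers $q^m$ lie below a given bound.

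For $q\le e^L$ put $J_q=\min\{m(q),\lfloor2L/\log q\rfloor\}$. By Lemma~\ref{lem:relations}, after removing at most one element the set of $q$ with $J_q\ge2$ supports no relation. Hence Lemma~\ref{lem:box} gives $\sum_{q\le e^L}\log J_q\ll\log L$. With respect to the measure $d\log\log y$, the intervals
\[
  [q,\,q^{J_q}e^{1/T}),\qquad q\le e^L,
\]
have lengths summing to $\sum\log J_q+O(e^L/T)\ll\log L$. Therefore some $y\in[e^{\sqrt L},e^L]$ belongs to only $O(1)$ of them, with a constant independent of $r$.

Every other $q\le y$ satisfies $q^{J_q}e^{1/T}\le y$. For such $q$ we have $J_q=m(q)$, and \eqref{eq:mq} with $m=m(q)$ holds for a prime $p(q)\le y$. If $p(q)=p(q')$ with $q\ne q'$, there is a relation with support $\{q,q'\}$. By Lemma~\ref{lem:relations} this happens for at most one pair. Consequently $\pi_\Pc(y)\le\pi(y)-r+O(1)$, and $r$ is bounded by \eqref{eq:onesided}.

Next suppose that $\gamma_1^2,\ldots,\gamma_r^2\in\Pc$, where $\gamma_1^{n_1},\ldots,\gamma_r^{n_r}$ are distinct ordinary primes and all $n_k$ are odd. Put $J=\lfloor L\rfloor$ and
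\[
  \Phi(t)=\prod_{k=1}^r\Delta_J(t\log\gamma_k+\pi).
\]
For large $\ell$, \eqref{eq:integers} shows that the frequencies of $\Phi$ are more than $2/T$ apart. It also shows that a frequency within $1/T$ of the logarithm of an integer is equal to that logarithm. Thus $\langle\Phi\rangle=1$ and $\langle\Phi\log\Phi\rangle\le r\log L$.

In the sum in \eqref{eq:mean}, the powers of each $\gamma_k^2$ contribute $\log L+O(1)$. The only ordinary primes that contribute are the $\gamma_k^{n_k}$. As $n_k$ is odd, their powers contribute with alternating signs, and the total is $O(1)$. Any other contributing $q\in\Pc$ gives a relation whose support contains $q$ and lies in $\{q,\gamma_1^2,\ldots,\gamma_r^2\}$. By Lemma~\ref{lem:relations} there is at most one such $q$, and it contributes at least $-\log L-O(1)$. Hence
\[
  2(r-1)\log L\le r\log L+2\log\ell+O(1),
\]
where the constant may depend on the $\gamma_k$. Letting $\ell\to\infty$ gives $r\le42$. Every prime in $S$ is of one of the two kinds just considered, so $S$ is finite.

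For $\Re s>1$ we now have
\begin{equation}\label{eq:euler}
  F(s)\prod_{p\in S}(1-p^{-s})^{-1}
  =\prod_{q\in\Qc}(1-q^{-s})^{-1}\prod_j\sum_{a=0}^{m_j-1}g_j^{-as}.
\end{equation}
The right-hand side is a general Dirichlet series with nonnegative coefficients. By Landau's theorem it converges for $\Re s>0$, and by \eqref{eq:Fbounds} its value at $s=1/V$ is $O(V^{|S|}W(V))$. Each $q\in\Qc$ gives a factor $\gg_qV$, which proves the assertions about $\Qc$. If $J\ge2$ denotes the minimum in \eqref{eq:sparse}, the factor belonging to $g_j$ is at least $1+(J-1)/8\ge J^{1/8}$. This proves \eqref{eq:sparse}.
\end{proof}

\section{Elimination of the additional primes}

An element of $\Qc$ produces a pole of $(1-q^{-s})^{-1}$ which the other factors should fail to cancel. The next lemma shows that even a very small residue forces a large error term, because the coefficients are integers. Its proof combines M\"obius inversion of the sawtooth series, as in Davenport \cite{Davenport}, with Riesz products and Bernstein's inequality \cite{Zygmund}, in a manner familiar from the theory of Sidon sets. In this section $L$ is a new large parameter.

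\begin{lemma}\label{lem:riesz}
Fix $q>1$ and $B\ge1$. Let $P(s)=\sum_v\gamma_vv^{-s}$ be a finite sum over real numbers $1\le v\le e^{L/40}$, with $\gamma_v\in\Z$, $\sum|\gamma_v|\le L^B$ and $P(0)=0$. Suppose that $|P(it_0)|\ge e^{-L/10}$, where $t_0=2\pi M/\log q$ for an integer $1\le M\le L^B$. Put
\[
  N^*(y)=\sum_v\gamma_v\sum_{k\ge0}\Big\lfloor\frac y{vq^k}\Big\rfloor.
\]
Then, for large $L$ and uniformly in the real number $A^*$,
\[
  V:=\sup_{0\le y\le e^L}|N^*(y)-A^*y|\gg\frac L{(\log L)^3}.
\]
\end{lemma}

\begin{proof}
We may assume that $V\le L$. Write
\[
  P(s)\sum_{1\le q^k\le e^L}q^{-ks}=\sum_uc_uu^{-s},\qquad
  G(y)=\sum_uc_u\big(\tfrac12-\{y/u\}\big).
\]
Then $u\le e^{2L}$, $\sum c_u=0$ and $\sum|c_u|\le I:=L^{B+2}$. For $0\le y\le e^L$ we have $N^*(y)=y\sum c_u/u+G(y)$. Taking $y=e^L$ gives $\sum c_u/u-A^*\ll Ie^{-L}$. As $G$ is odd almost everywhere, $G(y)\ll V+1$ for almost all $|y|\le e^{3L/4}$. Put
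\[
  G_1(y)=\sum_{d\le I^3}\frac{\mu(d)}dG(dy)
  =\sum_uc_u\sum_{n\ge1}\frac{\alpha_n}{\pi n}\sin\frac{2\pi ny}u,
  \qquad \alpha_n=\sum_{\substack{d\mid n\\ d\le I^3}}\mu(d).
\]
The series converges boundedly, and the identity holds almost everywhere. We have $\alpha_1=1$, $\alpha_n=0$ for $1<n\le I^3$, and $|\alpha_n|\le\min\{2\sqrt n,I^3\}$. Moreover, $G_1\ll I\log L$ everywhere, and
\begin{equation}\label{eq:G1}
  G_1(y)\ll(V+1)\log L\qquad\text{for almost all }|y|\le e^{L/2}.
\end{equation}

Put $\omega=e^{-L/4}$. Divide the real line into cells of length $\omega$, placed so that each $1/u$ with $c_u\ne0$ is at distance at least $\omega/(4I)$ from their endpoints. The \emph{weight} of a cell is the integer $\sum c_u$, taken over the points $1/u$ in it.

Let $e^{L/40}\le z_0\le e^{L/20}$. We claim that $[1/(2qz_0),1/z_0]$ contains a cell of nonzero weight. The occupied cells have total length at most $I\omega$, so we can choose $z\in[z_0,2z_0]$ with $1/z$ and $1/(qz)$ in unoccupied cells. Each $v$ has exactly one multiple $vq^k$ in $(z,qz]$, and $q^{it_0}=1$. Hence
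\[
  P(it_0)=\sum_{z<u\le qz}c_uu^{-it_0}.
\]
This is a sum over whole cells, and in each of them $u^{-it_0}$ varies by $O(t_0\omega z)$. If all their weights vanished, we would have $P(it_0)\ll It_0\omega z\le L^{O(1)}e^{-L/5}$, contrary to the hypothesis.

Let $z_0$ run through a geometric progression with ratio $8q$. We obtain $R\gg L$ cells of nonzero weight, whose centres satisfy
\[
  \xi_1\le\tfrac12,\qquad \xi_{k+1}\le\xi_k/4,\qquad \xi_R\gg e^{-L/20}.
\]
Let $\epsilon_k$ be the sign of the $k$th weight, and put
\[
  \Theta_x(y)=\prod_{k=1}^R\big(1+x\epsilon_k\sin2\pi\xi_ky\big),\qquad -1\le x\le1.
\]
This function is nonnegative and has constant term $1$. Its $3^R$ frequencies lie in $[-2/3,2/3]$ and are at least $\xi_R/3>2\omega$ apart. Majorizing by a Fej\'er kernel, we see that its integral over any interval of length $1/\omega$ is $O(1/\omega)$.

Let $\kappa$ be the function whose Fourier transform $\int\kappa(y)e^{-2\pi i\xi y}\,dy$ equals $1$ for $|\xi|\le\omega/2$, vanishes for $|\xi|\ge\omega/2+\omega/(4I)$, and is linear in between. Then $\kappa(y)\ll\min\{\omega,1/|y|,I/(\omega y^2)\}$. So $\int\Theta_x|\kappa|\ll\log L$, and the range $|y|>e^{L/2}$ contributes $O(Ie^{-L/4})$ to this integral. By \eqref{eq:G1}, the polynomial
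\[
  Q(x)=\sum_jQ_jx^j=\int G_1(y)\Theta_x(y)\kappa(y)\,dy
\]
is $O((V+1)(\log L)^2)$ on $[-1,1]$.

We evaluate its coefficients by termwise integration. In $\int G_1(y)\kappa(y)\sin2\pi\xi_ky\,dy$, the terms with $n=1$ give the $k$th weight divided by $2\pi$. Any other nonzero term has $n>I^3$ and $|n/u-\xi_k|\le\omega$. For a given $u$, the sum of $|\alpha_n|/n$ over such $n$ is $O(I^{-3/2})$ if $u\omega\le1$, and $O(I^3\omega/\xi_k)$ otherwise. These terms total $o(1)$, and therefore $Q_1\gg R\gg L$.

The coefficient of $x^j$ in $\Theta_x$ is a sum of exponentials with coefficients of modulus $2^{-j}$. Each number $\pm n/u$ is within $\omega$ of at most one of their frequencies, and then $n\le u$. Hence $Q_j\ll2^{-j}I^4L$. Truncating $Q$ at a suitable degree $O(\log L)$ changes it by at most $1$ on $[-1,1]$. Bernstein's inequality at $x=0$ now gives $Q_1\ll(V+1)(\log L)^3$, and the lemma follows.
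\end{proof}

\begin{proposition}\label{prop:empty}
If $\Pc$ satisfies \eqref{eq:onesided}, and \eqref{eq:error} with $A>0$ and $0<\beta<1$, then $\Qc$ is empty.
\end{proposition}

\begin{proof}
Suppose that $q\in\Qc$. Then $S\ne\emptyset$ by Proposition~\ref{prop:finite}. Removing a prime $q'$ replaces $N_\Pc(x)$ by $N_\Pc(x)-N_\Pc(x/q')$, which preserves \eqref{eq:error} with a new density. We may therefore assume that $\Qc=\{q\}$.

Put $\tau(u)=\log u/\log q$, and let $\|\cdot\|$ now denote the distance to the nearest integer. By the definition of $S$, $\tau(p)\notin\Z$ for $p\in S$. Let $B$ be as in \eqref{eq:sparse}.

Suppose that $\tau(p)$ is irrational for all $p\in S$. We claim that there are arbitrarily large integers $Y$ with
\begin{equation}\label{eq:dioph}
  \|M\tau(p)\|\ge e^{-Y}\qquad(p\in S,\ 1\le M\le Y^{4B}).
\end{equation}
Otherwise, for every large $Y$ we would have $\log q=(M/a)\log p+O(e^{-Y})$, with $p\in S$ and positive integers $M,a\ll Y^{4B}$. By Baker's theorem \cite[Theorem~3.1]{Baker}, a nonzero linear form in the logarithms of fixed primes, with integer coefficients of size $Y^{O(1)}$, has modulus at least $Y^{-O(1)}$. So the approximations for consecutive large $Y$ coincide. They must then equal $\log q$, which contradicts irrationality. In this case we take a large $Y$ satisfying \eqref{eq:dioph}. If some $\tau(p)$ with $p\in S$ is rational, we take any large $Y$.

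For $L\in[Y^2,Y^4]$, call an index $j$ \emph{small} if $\log p_j\le L/(\log L)^3$. Call it \emph{intermediate} if it is not small and $g_j\le e^L$. For a given $j$, the values of $\log L$ at which it is intermediate form a set of measure at most
\[
  \log\min\{m_j,Y^4/\log g_j\}+O(\log\log Y).
\]
By \eqref{eq:sparse}, the sum of these measures over $g_j\le\exp(Y^4)$ is $O(\log Y\log\log Y)$. We can thus fix $L\in[Y^2,Y^4]$ with $O(\log\log L)$ intermediate indices. Put
\[
  P(s)=\prod_{p\in S}(1-p^{-s})\prod_{j\text{ small}}\ \sum_{a=0}^{m_j-1}g_j^{-as}.
\]
By \eqref{eq:sparse} there are $O(\log L)$ small indices, and the product of their $m_j$ is at most $L^B$. So $P$ has at most $L^{B+1}$ terms $\pm v^{-s}$, all with $v\le e^{L/40}$. Also $P(0)=0$.

Let $N^*$ be the function associated with $P$ in Lemma~\ref{lem:riesz}. By \eqref{eq:euler}, on $[0,e^L]$ it is the summatory function of
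\[
  \zeta_\Pc(s)\prod_{j\text{ intermediate}}\frac{1-g_j^{-s}}{1-p_j^{-s}}.
\]
The absolute values of the coefficients of the last product, up to $e^L$, have sum at most $(2+2(\log L)^3)^{O(\log\log L)}=L^{o(1)}$. Hence \eqref{eq:error} gives, for some $A^*$,
\begin{equation}\label{eq:Nstar}
  N^*(y)=A^*y+O(L^{\beta+o(1)}),\qquad 0\le y\le e^L.
\end{equation}

It remains to choose $M$. Put $\delta=\exp(-L/(\log L)^2)$ and start with $M=1$. As long as there is an unused small index $j$ with $\|M\tau(p_j)\|<\delta$, replace $M$ by $Mm_j$ and declare $j$ used. At the end $M\le L^B$. Every used index then satisfies $\|M\tau(g_j)\|\le L^B\delta$, and every unused small index satisfies $\|M\tau(p_j)\|\ge\delta$. In both cases the $j$th factor of $P$ has modulus at least $\delta$ at $it_0=2\pi iM/\log q$.

The same is true of the factors with $p\in S$. In the irrational case this follows from \eqref{eq:dioph}. In the other case $q^m=p^l$ for fixed $m,l\in\N$ and some $p\in S$. Since the integer $p_j^m$ is not a power of $p$, we have $\|\tau(p_j)\|\gg p_j^{-m}$. For small $j$ this gives $\|\tau(p_j)\|\ge\delta$. Thus $M=1$, and it suffices to recall that $\tau$ takes no integer value on $S$.

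We conclude that $|P(it_0)|\ge\delta^{O(\log L)}\ge e^{-L/10}$. Lemma~\ref{lem:riesz} now contradicts \eqref{eq:Nstar}, because $\beta<1$.
\end{proof}

\section{Construction of systems of density one}

We use the square-root construction of \cite{Pav1,Pav2}. As in \cite[Section~4]{Pav2}, put
\[
  f(t)=\log(1+t^{-1/2}),\qquad T_t(r)=f^{-1}(f(t)-f(r))\quad(r>t).
\]
In \cite{Pav2} one prime is selected at each stage so that the next target $T_t(r)$ avoids an exceptional set; a similar selection occurs in Matom\"aki \cite{Matomaki}. We retain many targets at each stage.

The Riemann hypothesis, that all nontrivial zeros of $\zeta$ have real part $1/2$ \cite{Banks}, enters only through Selberg's estimate \cite{Selberg}, in the form given by Saffari and Vaughan \cite{SV}. With $\vartheta(y)=\sum_{p\le y}\log p$, it states that
\begin{equation}\label{eq:selberg}
  \int_X^{4X}\big(\vartheta(y+H)-\vartheta(y)-H\big)^2\,dy\ll HX(\log X)^2,\qquad 1\le H\le X.
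\end{equation}

An \emph{$(X,R)$-family} is a set of $R$ points of $[X,2X]$ at mutual distances greater than $X^{0.38}$, where either $R=1$ or $X^{0.245}\le R\le X^{0.3}$.

\begin{lemma}\label{lem:step}
Let $\Tc$ be an $(X,R)$-family with $X$ large. Then there is an $(X',R')$-family with
\[
  X'\asymp X^2R/(\log X)^4,\qquad R'=\lfloor(XR)^{1/2}\rfloor,
\]
whose points have the form $T_t(r)$, where $t\in\Tc$ and $r\in(t,3X]$ is an ordinary prime.
\end{lemma}

\begin{proof}
Put $H=(X/R)^{1/2}(\log X)^2$. If $(t+H,t+3H]$ contains fewer than $H/(4\log X)$ primes, the integrand in \eqref{eq:selberg} is at least $H^2/4$ on $[t+H,t+2H]$. These intervals are disjoint for distinct $t\in\Tc$, so there are only $O(R/(\log X)^2)$ such $t$. We obtain $\gg RH/\log X$ pairs $(t,r)$ with $r\in(t+H,t+3H]$ prime.

For each pair, $f(t)-f(r)\asymp HX^{-3/2}$ and hence $T_t(r)\asymp X^3/H^2$. We keep a positive proportion of the pairs, with $T_t(r)$ in a single interval $[X',2X']$. Say that two pairs \emph{collide} if their values $T_t(r)$ differ by at most $(X')^{0.38}$. Pairs with the same $t$ do not collide, since $|T_t'(r)|\asymp(X'/X)^{3/2}$.

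Let $t<t'$ be points of $\Tc$ and put $d=t'-t$. In this case $R>1$, so $X'\ge X^{2.244}$. Define $\varphi$ on $[t,t+3H]$ by $f(\varphi(r))=f(r)-f(t)+f(t')$. Then $\varphi(r)-r\asymp d$. With $g(r)=-1/f'(r)=2r^{3/2}+2r$, we have
\[
  \varphi'-1=\frac{g(\varphi)}{g(r)}-1\asymp\frac dX,\qquad
  \varphi''=\frac{g(\varphi)(g'(\varphi)-g'(r))}{g(r)^2}\asymp\frac d{X^2}.
\]
If $(t,r)$ and $(t',r')$ collide, then
\[
  |r'-\varphi(r)|\ll X^{3/2}(X')^{-1.12}\le X^{-1.01}.
\]
We count such lattice points by the determinant argument that goes back to Jarn\'ik \cite{Jarnik}. Take three of them with $r_1<r_2<r_3$, and put $h_k=r_{k+1}-r_k$. The integer
\[
  r_2'-r_1'-h_1=h_1(\varphi'(\xi)-1)+O(X^{-1.01})
\]
is positive, so $h_1d\gg X$. It follows that the integer
\[
  h_1(r_3'-r_2')-h_2(r_2'-r_1')
  =(h_1+h_2)\big(\tfrac12h_1h_2\varphi''(\xi')+O(X^{-1.01})\big)
\]
is also positive. Here $\xi,\xi'$ are intermediate points. Hence $(h_1+h_2)^3\gg X$, and each pair $t,t'$ accounts for $O(HX^{-1/3})$ collisions.

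In total there are $O(R^2HX^{-1/3})=o(RH/\log X)$ collisions. After deleting one pair from each, more than $R'$ pairs remain, and we retain $R'$ of them. Finally, if $R=X^\gamma$, then $\log R'/\log X'=(1+\gamma)/(4+2\gamma)+o(1)$. This lies in $[0.245,0.3]$ for $0\le\gamma\le0.3$.
\end{proof}

\begin{proposition}\label{prop:sequence}
Put $\lambda=(5+\sqrt{17})/4$. For all $C>0$ and $M>0$ there are ordinary primes $M<r_1<r_2<\cdots$ such that $\sum_jf(r_j)=C$, $\log r_j\asymp\lambda^j$, and $r_{j+1}\ge r_j^{2.2}$ for all large $j$.
\end{proposition}

\begin{proof}
We may assume that $M$ is large. As in \cite{Pav2}, take consecutive primes $r_1,\ldots,r_m$ after $M$ for as long as $\sum f(r_j)<C$, and define $X_0$ by $f(X_0)=C-\sum_{j\le m}f(r_j)$. Then $X_0>r_m$.

Starting from the $(X_0,1)$-family $\{X_0\}$, Lemma~\ref{lem:step} produces $(X_k,R_k)$-families for all $k$. They are finite and nonempty, and each point arises from a point of the preceding family. By K\"onig's lemma there is an infinite chain $t_0=X_0$, $t_{k+1}=T_{t_k}(r_{m+k+1})$. Along it the primes increase, $r_{m+k+1}\asymp X_k$, and
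\[
  C-\sum_{j\le m+k}f(r_j)=f(t_k)\longrightarrow0.
\]

For $k\ge1$ we have $X_{k+1}\ge X_k^{2.244}$. Put $V_k=\log X_k+(2\lambda-4)\log R_k$. Since $2\lambda^2-5\lambda+1=0$, Lemma~\ref{lem:step} gives $V_{k+1}=\lambda V_k+O(\log V_k)$. The series $\sum(\log V_k)/V_k$ converges, and therefore $\log X_k\asymp V_k\asymp\lambda^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Propositions~\ref{prop:finite} and~\ref{prop:empty} give \eqref{eq:system} and the bound $O(\log\log x)$. Distinct formal products have distinct values by unique factorization. If $A=1$, then \eqref{eq:euler} at $s=1$ reads
\begin{equation}\label{eq:density}
  \prod_{p\in S}\Big(1-\frac1p\Big)\prod_j\frac{1-1/p_j}{1-1/g_j}=1.
\end{equation}
The factors of the first product are less than $1$, and those of the second are greater than $1$. If $\Pc\ne\Pp$, neither product can be empty. If the second had a last index $k$, we would have $g_k\in\mathbb Q(g_1,\ldots,g_{k-1})$. This is impossible, since $[\mathbb Q(g_1,\ldots,g_k):\mathbb Q]=m_1\cdots m_k$ by Besicovitch's theorem \cite{Besicovitch}. So there are infinitely many $g_j$, and $\pi_\Pc-\pi$ jumps at each of them.

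(b) Apply Proposition~\ref{prop:sequence} with $C=-\sum_{p\in S}\log(1-1/p)$ and $M=\max S$. Put $m_p=2$ if $p$ is one of the $r_j$, and $m_p=1$ otherwise. We count as in \cite[Proposition~2.1]{Pav2}. Let $P_S$ be the product of the primes in $S$. For $\sqrt{r_k}\le x<\sqrt{r_{k+1}}$,
\begin{align*}
  N_\Pc(x)&=\sum_{e\mid P_S}\ \sum_{d\mid r_1\cdots r_k}\mu(e)\Big\lfloor\frac x{e\sqrt d}\Big\rfloor\\
  &=x\prod_{j>k}(1+r_j^{-1/2})^{-1}+O(2^k)=x+O(2^k),
\end{align*}
because $\sum_{j>k}r_j^{-1/2}\ll r_{k+1}^{-1/2}<1/x$. As $\lambda^k\ll\log x$, the error is $O((\log x)^{\beta_0})$. For large $x$,
\[
  \pi_\Pc(x)-\pi(x)=-|S|+\#\{j:\sqrt{r_j}\le x<r_j\}.
\]
Since $\sqrt{r_{j+1}}>r_j$ for large $j$, the last term is eventually $0$ or $1$, and it takes both values for arbitrarily large $x$.
\end{proof}

\section{A lower bound for the error term}

The partial products in \eqref{eq:density} are algebraic numbers, so they can approach $1$ rapidly only if their degrees are large. Lemma~\ref{lem:mean} converts large degrees into a large error term.

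\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\Pc\ne\Pp$, and put $W(\ell)=\exp(\frac1{20}\sqrt{\log\ell})$. By Theorem~\ref{thm:main}(a), $\Pc$ has the form \eqref{eq:system} and the sequence $(g_j)$ is infinite. Put
\[
  d_k=m_1\cdots m_k,\qquad V_k=d_k\log g_k,\qquad
  \alpha_k=\prod_{p\in S}\Big(1-\frac1p\Big)\prod_{j\le k}\ \sum_{a=0}^{m_j-1}g_j^{-a}.
\]
Since all $m_j\ge2$, we have $d_k\ge2^k$ and $\sum_{j\le k}\log p_j\le V_k$. By \eqref{eq:density} and Proposition~\ref{prop:finite},
\[
  0<1-\alpha_k\ll\sum_{j>k}g_j^{-1}\ll g_{k+1}^{-1/2}.
\]
The number $P_Sp_1\cdots p_k(1-\alpha_k)$ is a nonzero algebraic integer of degree at most $d_k$. Every conjugate of $\alpha_k$ has modulus at most $\alpha_k<1$. Taking the norm gives $1\le(2P_Se^{V_k})^{d_k}(1-\alpha_k)$. Hence $\log g_{k+1}\le d_k^3\log g_k$ for large $k$. Iterating, we obtain for large $k$
\begin{equation}\label{eq:liouville}
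  \log V_k\le(3k+1)\log d_k+O(1)\le5(\log d_k)^2.
\end{equation}

We apply Lemma~\ref{lem:mean} with $\ell=V_k^3$ and
\[
  \Phi(t)=\prod_{j\le k}\Delta_{m_j}(t\log g_j),\qquad 0\le\Phi\le d_k.
\]
Suppose that a frequency $\sum a_j\log g_j$, with $|a_j|<m_j$, is within $1/T$ of $\log n$ for some $n\in\N$. Multiplying by $d_k$ and clearing denominators, we obtain two integers at most $\exp(3V_k^2)$ whose logarithms differ by at most $d_k/T$. They are equal by \eqref{eq:integers}. Thus $m_j\mid a_j$ for all $j$, so all $a_j$ vanish and $n=1$.

It follows that $\langle\Phi\rangle=1$ and that no ordinary prime power contributes to the sum in \eqref{eq:mean}. By \eqref{eq:h}, the powers of the $g_j$ contribute at least $0.99\sum_{j\le k}h(m_j)\ge0.7\log d_k$. All other contributions are nonnegative. Using \eqref{eq:liouville}, we arrive at
\[
  1.4\log d_k\le\log d_k+\tfrac1{10}\sqrt{3\log V_k}+O(1)
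  \le\Big(1+\frac{\sqrt{15}}{10}\Big)\log d_k+O(1).
\]
Since $\sqrt{15}<4$ and $d_k\to\infty$, this is a contradiction.
\end{proof}

\end{document}
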